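# One barrier with a pole characterizes boundary regularity for $u_t=|Du|^{q-p}\Delta_pu$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurkinen characterized the regular boundary points of this equation by an infinite family of barriers. We show that, for all $p,q>1$ and in all dimensions, one supersolution suffices, provided that it tends to $-\infty$ with an asymptotically radial profile. For $q\ne2$ no finite profile works. The proof uses a resolutivity theorem that needs no divergence structure. We deduce a Petrovskiĭ integral test for all $q<2$. We also show that the Wiener criterion of Avelin and Parviainen fails whenever $p\neq q$ and $n\ge2$, and we determine exactly when the elliptic Wiener criterion governs cylinders.

## 1. Known and new results

Let $n\ge1$, $p,q>1$ and $q'=q/(q-1)$. We study viscosity solutions of
$$u_t=F[u]:=|Du|^{q-p}\operatorname{div}(|Du|^{p-2}Du)\tag{1}$$
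in a bounded open set $\Theta\subset\mathbb R^{n+1}$. The case $q=p$ is the $p$-parabolic equation, and $q=2$ is the normalized one.

For $f\in C(\partial\Theta)$, the upper Perron solution $\overline Hf$ is the infimum of all supersolutions that are bounded below and have lower limit at least $f$ at every point of $\partial\Theta$. Put $\underline Hf=-\overline H(-f)$. The point $0\in\partial\Theta$ is *regular* if $\overline Hf(\xi)\to f(0)$ as $\xi\to0$, for every $f$. (The arXiv version of [K] prints $\liminf$ here and in the definition of barriers. We use limits, as in [BBGP].) We write $B_r$ and $\mathbb B_r$ for the balls about the origin in $\mathbb R^n$ and $\mathbb R^{n+1}$.

### Previous results

* Regularity is equivalent to the existence of a barrier *family*. This is due to Björn, Björn, Gianazza and Parviainen [BBGP] for $q=p$, and to Kurkinen [K, Theorem 5.5] in general.
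* One traditional barrier suffices for $q=2$ [BG], but not for $q<2$ [BBG], [K, Theorem 6.2]. For $q>2$, left open in [K], Avelin and Parviainen [AP1] gave a counterexample when $2<p=q<n$.
* For $q=p$, Avelin and Parviainen [AP2] proved that $\overline Hf=\underline Hf$, using energy estimates.
* For $q=p\in(\frac{2n}{n+1},\infty)\setminus\{2\}$ and $n\ge2$, they also proved a Wiener criterion [AP2, Theorem 1.1]. Let $s_j=2^{-j}$ and $R_j=s_j^{1/(2p)}$. Let $\hat u^a_j$ be the lower semicontinuous regularization of the infimum of the nonnegative supersolutions in $B_{2R_j}\times(-5s_j,\infty)$ that are at least $a$ on $K_j=(\overline B_{R_j}\times[-4s_j,-2s_j])\setminus\Theta$. Then $0$ is regular if and only if
$$\sum_j\hat u_j^a(0)=\infty\quad\text{for every }a>0.\tag{2}$$
They deduce a Petrovskiĭ-type criterion for $n\ge2$ and $\frac{2n}{n+1}<p=q<2$.
* Lateral regularity for a cylinder is equivalent to regularity for the elliptic $p$-Laplacian if $q=p$ [KL], [BBGP], and if $q=2\le p$ [BG].

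### New results

Unless restricted explicitly, the results hold for all $n\ge1$ and $p,q>1$. Fix any $l>q$ and put
$$\rho(x,t)=\max\{|x|,|t|^{1/l}\},\qquad \Theta^-=\Theta\cap\{t<0\}.$$

**Theorem 1 (one barrier).** *For $0\in\partial\Theta$ the following are equivalent.*

*(a) The point $0$ is regular.*

*(b) There are a supersolution $v$ in $\Theta^-$ and a nondecreasing $\phi:(0,\infty)\to\mathbb R$ with $\phi(0+)=-\infty$ such that*
$$v(\xi)-\phi(\rho(\xi))\to0\qquad\text{as }\Theta^-\ni\xi\to0 .$$

*(c) For some $r_0>0$ there is a supersolution $v$ in $\Theta^-\cap\mathbb B_{r_0}$, bounded below outside each neighbourhood of $0$, that satisfies, at points of its domain,*
$$v(x,t)\ge m_k\ \text{ if }t<s_k,\qquad v(x,t_k)\le m_k+\varepsilon_k\ \text{ if }|x|\le R_k,$$
*for some sequences with $t_k<s_k<0$, $t_k\to0$, $m_k\to-\infty$, $0\le\varepsilon_k\to0$ and $R_k^q/|t_k|\to\infty$.*

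*In (b) one can take $v$ to be a solution with $v\ge\phi(\rho)$.*

The limit in (b) is vacuous if $0\notin\partial\Theta^-$. Barrier families are needed because (1) is not invariant under multiplication by constants. A pole lets us use addition of constants instead. To my knowledge Theorem 1 is new even for $p=q\neq2$. The next result shows that the pole cannot be removed.

**Theorem 2 (no finite profile works).** *Let $q\ne2$, and let $\omega:(0,\infty)\to(0,\infty)$ be nondecreasing with $\omega(0+)=0$. There is a bounded domain $\Theta$ for which $0$ is irregular, although some continuous supersolution $w$ satisfies $w(\xi)\ge\omega(|\xi|)$ in $\Theta$ and $w(\xi)\to0$ as $\xi\to0$.*

This settles the problem left open in [K] for all $n$, $p$ and $q>2$.

**Theorem 3 (resolutivity).** *$\overline Hf=\underline Hf$ for every bounded open $\Theta$ and every $f\in C(\partial\Theta)$.*

**Theorem 4 (Petrovskiĭ test).** *Let $q<2$, and let $R:(0,1]\to(0,\infty)$ be continuous and nondecreasing with $R(0+)=0$. Then $0$ is regular for $P_R=\{|x|<R(-t),\,-1<t<0\}$ if and only if*
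$$\int_0^1\Big(\frac{\tau}{R(\tau)^q}\Big)^{1/(2-q)}\frac{d\tau}\tau=\infty .$$

In particular, $R(\tau)=K\tau^{1/q}$ gives a regular point. For $p=q$ this settles the cases $n=1$ and $p\le\frac{2n}{n+1}$ of the endpoint problem of [BBG], which lie outside the range of [AP2].

**Theorem 5 (failure of Wiener criteria).** *Let $n\ge2$ and $p\ne q$.*

*(i) For any radii $R_j\to0$ there is a set $\Theta$ for which $0$ is regular, but the series in (2) converges for every $a>0$.*

*(ii) There are two bounded open sets such that $0$ is irregular for each of them, but is a regular boundary point of their intersection.*

By (ii), irregularity is not equivalent to the finiteness of any quasi-subadditive function of the complement.

**Theorem 6 (cylinders).** *Let $\Omega\subset\mathbb R^n$ be bounded and open, with $0\in\partial\Omega$. If $(0,0)$ is regular for $\Omega\times(-1,1)$, then $0$ is regular for the $p$-Laplacian in $\Omega$. The converse holds for every $\Omega$ if and only if $q\le p$ or $p>n$.*

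Thus the restriction $p\ge2$ in [BG] is necessary when $n\ge2$.

## 2. Preliminaries

We use the definition of Ohnuma and Sato [OS], as in [K, Section 2]. A $C^2$ function $\varphi$ is admissible at $(x_1,t_1)$ if $D\varphi\ne0$ there, or if nearby
$$|\varphi(x,t)-\varphi(x_1,t_1)-\varphi_t(x_1,t_1)(t-t_1)|\le f(|x-x_1|)+\sigma(t-t_1).$$
Here $f(0)=f'(0)=f''(0)=0$, $f''>0$ on $(0,\infty)$, and $F[f(|x|)]\to0$ as $x\to0$. The function $\sigma\in C^1$ is even and positive off $0$, with $\sigma(0)=\sigma'(0)=0$.

A supersolution is lower semicontinuous and finite on a dense set, and every admissible $\varphi$ touching it from below satisfies $\varphi_t\ge F[\varphi]$. We read $F[\varphi]=0$ where $D\varphi=0$. Subsolutions are the negatives of supersolutions.

Being a supersolution is a local property. It is preserved by translations, minima, locally uniform limits, addition of smooth nondecreasing functions of $t$, and the scalings $cu(\lambda x,c^{q-2}\lambda^qt)$ with $c,\lambda>0$. We use the following known facts.

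* **(P1)** Let $u$ be a subsolution bounded above and $v$ a supersolution bounded below, in a bounded open set. If $\limsup u\le\liminf v$ at all boundary points with $t<T$, then $u\le v$ for $t<T$. (Apply [K, Theorem 3.1] to $v+\varepsilon/(T-t)$.)
* **(P2)** In a cylinder $Q$ over a ball, continuous data on the parabolic boundary $\partial_pQ$ are attained by a solution in $C(\overline Q)$ [K, Theorem 2.4].
* **(P3)** Uniformly bounded solutions are locally equicontinuous, and their spatial gradients are locally Hölder continuous in $(x,t)$ [IJS]. By linear Schauder theory, a solution is therefore classical near any point where its gradient is nonzero.
* **(P4)** Perron solutions are solutions, and $\underline Hf\le\overline Hf$ [K, Theorems 3.1 and 4.2]. A continuous function is a subsolution if, in every compactly contained cylinder $Q$, it lies below each solution in $C(\overline Q)$ that dominates it on $\partial_pQ$ [K, Lemma 8.2].

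Put $\kappa=\frac{p-1}{q-1}$ and $d=1+\frac{n-1}\kappa$, the fictitious dimension of [PV]. For radial functions, with $r=|x|$,
$$F[g(r)]=\kappa\Big(\Phi'+\frac{d-1}r\Phi\Big),\qquad\Phi=|g'|^{q-2}g'.\tag{3}$$
In particular, $F[A|x|^{q'}]=c_0A^{q-1}$ for $A>0$ and $x\neq0$, where $c_0=\kappa d\,(q')^{q-1}$.

By (3), the functions $f$ in the definition of admissibility satisfy $f(r)=o(r^{q'})$. Hence no admissible function with zero gradient touches $w$ from below at $(x_1,t_1)$ if, for some $c>0$,
$$\min_{|x-x_1|=r}w(x,t_1)\le w(x_1,t_1)-cr^{q'}\quad\text{for all small }r.\tag{4}$$
So a $C^1$ function $w$ is a supersolution if it is a classical one where $Dw\ne0$, and satisfies $w_t\ge0$ or (4) at every other point. Our explicit supersolutions are checked in this way.

For example, let $M>0$ and $\varepsilon\ge0$. Suppose that $u\le M$ is a subsolution near $\overline B_R(x_1)\times[t_1,t_2)$ and that $u\le\varepsilon$ on the bottom of this cylinder. Then (P1) gives, in the cylinder,
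$$u(x,t)\le\varepsilon+M\big(|x-x_1|/R\big)^{q'}+c_0M^{q-1}(t-t_1)/R^q .\tag{5}$$

## 3. Resolutivity

The first lemma uses doubling of variables at a variable scale, in the spirit of Caffarelli's sup-convolutions [C].

**Lemma 3.1.** *If $u,v$ are solutions and $\gamma>0$, then $u-v-\gamma t$ has no interior local maximum, even a nonstrict one.*

*Proof.* Otherwise we may assume that $u(0)=v(0)=0$ and $u-v\le\gamma t$ for $|x|\le2r$, $|t|\le r$, where $r\le\gamma/4$. Let $L>0$ be a spatial Lipschitz constant of $v$ there. Fix $\beta>\max\{2,q'\}$. For small $\varepsilon>0$ put
$$\ell(x)=\varepsilon(r^2-|x|^2)^2,\qquad z=|x-y|/\ell(x),\qquad\Psi(x,y)=\ell(x) z^\beta.$$
On the set $|x|<r$, $|t|\le r$, $z^{\beta-1}\le L$, consider
$$J=u(x,t)-v(y,t)-\gamma t-t^2-\Psi(x,y).$$
Then $J\le \ell\,(Lz-z^\beta)-t^2$.

Suppose that $\sup J>0$. By this bound, the supremum is attained at a point with $|x|<r$, $|t|<r$ and $0<z^{\beta-1}<L$. There the gradients $\eta=Dv(y,t)$ and $\tilde\eta=Du(x,t)$ satisfy
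$$|\eta|=\beta z^{\beta-1},\qquad|\tilde\eta-\eta|=(\beta-1)z^\beta|D\ell|\le z|D\ell||\eta|\le|\eta|/2 .$$
So both solutions are classical near these points.

Let $\Sigma(\eta)$ be the positive square root of $|\eta|^{q-2}(I+(p-2)\eta\otimes\eta/|\eta|^2)$. It is smooth off $0$ and homogeneous of degree $(q-2)/2$. Hence $a_i=\Sigma(\tilde\eta)e_i$ and $b_i=\Sigma(\eta)e_i$ satisfy
$$|a_i|^2\le C|\eta|^{q-2},\qquad |a_i-b_i|^2\le Cz^2|D\ell|^2|\eta|^{q-2}.$$
The second derivative of $J$ in the direction $(a_i,b_i)$ is nonpositive, and $u_t-v_t=\gamma+2t$. Therefore
$$\begin{aligned}\frac\gamma2&\le\sum_i\big(D^2u\,a_i\cdot a_i-D^2v\,b_i\cdot b_i\big)\\
&\le C\sum_i\Big(\frac{z^{\beta-2}}{\ell}\big(|a_i-b_i|+z|D\ell||a_i|\big)^2+z^\beta|D^2\ell||a_i|^2\Big)\\
&\le Cz^{(\beta-1)(q-1)+1}\Big(\frac{|D\ell|^2}\ell+|D^2\ell|\Big)\le C\varepsilon,\end{aligned}$$
with $C$ independent of $\varepsilon$. This is impossible for small $\varepsilon$.

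Thus $J\le0$ for some $\varepsilon$. Consequently there are $K,\delta>0$ such that
$$u(x,t)-v(y,t)\le\gamma t+t^2+K(|x|^\beta+|y|^\beta)\qquad(|x|,|y|\le\delta,\ |t|\le r).$$
Let $\psi=2K|x|^\beta$, and decrease $\delta$ so that $\psi+\gamma t/4$ is a supersolution for $|x|<\delta$. Put
$$a(t)=\max_{\overline B_\delta}(u(\cdot,t)-\psi),\qquad b(t)=\min_{\overline B_\delta}(v(\cdot,t)+\psi).$$
Then $a(t)-b(t)\le\gamma t+t^2$, $a(0)=0$, and $u(\cdot,0)-\psi\le-K\delta^\beta$ on $\partial B_\delta$. For small $\tau>0$, continuity gives $u\le\psi+a(-\tau)$ on the parabolic boundary of $B_\delta\times(-\tau,0)$. By (P1), $0=u(0)\le a(-\tau)+\gamma\tau/4$. Symmetrically, $0\ge b(-\tau)-\gamma\tau/4$. Hence $0\le-\gamma\tau/2+\tau^2$, which is false for small $\tau$. ∎

**Lemma 3.2.** *Let $V$ be a solution in an open set $G\subset\{t>0\}$, let $K\subset G$ be compact, and let $\gamma>0$. There is a continuous supersolution $w\ge V$ in $G$ such that $w<V+\gamma t$ on $K$ and $w=V+\gamma t$ outside a compact subset of $G$.*

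*Proof.* For $\xi\in K$ take a cylinder $Q\Subset G$ containing $\xi$, with top time $T$. Let $h$ be the solution in $Q$ with data $V+\gamma t$. Then $V\le h\le V+\gamma t$, and the second inequality is strict at $\xi$ by Lemma 3.1.

For small $\varepsilon$, the supersolution $\min\{V+\gamma t,\,h+\varepsilon/(T-t)\}$ is less than $V+\gamma t$ near $\xi$ and equals $V+\gamma t$ near $\partial Q$. Extend it by $V+\gamma t$, and take the minimum of finitely many such functions. ∎

**Lemma 3.3.** *Let $Q$ be a cylinder centred at $\xi$, and let $M,\varepsilon>0$. There is a neighbourhood $Q^*$ of $\xi$ with the following property. If $u_1,u_2\in C(\overline Q)$ are subsolutions with $0\le u_i\le M$ and $u_1u_2=0$, then one of them is at most $\varepsilon$ throughout $Q^*$.*

*Proof.* Let $m=\sup_Q\max\{u_1,u_2\}$, so that $u_1\le m-u_2$. The solution $h$ with data $u_1$ satisfies $u_1\le h\le m-u_2$. By (P3), $\operatorname{osc}_{Q'}h\le\varepsilon/2$ on a concentric cylinder $Q'$ depending only on $Q,M,\varepsilon$. Hence
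$$\sup_{Q'}u_1+\sup_{Q'}u_2\le m+\varepsilon/2 .$$
If both suprema exceed $\varepsilon$, then both are less than $m-\varepsilon/2$. Repeat the argument in $Q'$. This alternative can occur at most $2M/\varepsilon$ times. ∎

**Lemma 3.4.** *Let $a<b$ be bounded and uniformly continuous on $\mathbb R^{n+1}$. There is a continuous $V$ with $a\le V\le\min\{b,\sup a\}$ that is a supersolution in $\{V<b\}$ and a subsolution in $\{V>a\}$.*

*Proof.* Let $\mathcal S$ consist of the continuous functions $w\ge a$ that are supersolutions in $\{w<b\}$. It contains $b$ and the constant $\sup a$, and it is closed under minima. Put $V=\inf\mathcal S$.

If $\omega$ is a common modulus of continuity of $a$ and $b$, then $w\in\mathcal S$ implies $w(\cdot+\zeta)+\omega(|\zeta|)\in\mathcal S$. So $V$ is continuous. By Dini's theorem it is a locally uniform limit of members of $\mathcal S$, and hence $V\in\mathcal S$.

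Let $N$ be a ball with $\inf_NV>\sup_Na$, and let $Q\Subset N$ be a cylinder with top time $T$. Let $h\in C(\overline Q)$ be a solution with $h\ge V$ on $\partial_pQ$. Then $h>a$, so $\min\{V,h+\varepsilon/(T-t)\}$, extended by $V$, belongs to $\mathcal S$. Thus $V\le h$, and (P4) shows that $V$ is a subsolution in $N$. ∎

### Proof of Theorem 3

Obstacles that become inactive inside $\Theta$ are also used in [AP2]. Here a gap between the obstacles and Lemmas 3.2 and 3.3 replace the energy estimates.

We may assume that $\overline\Theta\subset\{t>0\}$ and $f\in C_c(\mathbb R^{n+1})$, with $|f|\le M$. Fix $s>0$. Let $V_j$ be given by Lemma 3.4 for
$$a_j=f-s-j\operatorname{dist}(\cdot,\Theta^c),\qquad b_j=f+s+j\operatorname{dist}(\cdot,\Theta^c).$$
The open set $\{V_j<-M-s\}$ lies in $\Theta$, and $V_j$ is a supersolution there, so this set is empty by (P1). Thus $|V_j|\le M+s$. In particular, $V_j$ is a solution near any given compact subset of $\Theta$ when $j$ is large.

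*Step 1: separating the obstacles.* Given $\xi\in\overline\Theta$, take a cylinder centred at $\xi$ on which $|f-f(\xi)|<s/2$. There $(V_j-f(\xi))_+$ and $(f(\xi)-V_j)_+$ are subsolutions. Lemma 3.3 with $\varepsilon=s/2$ gives a ball about $\xi$, contained in $\{t>0\}$ and independent of $j$, such that for each $j$ either $V_j>f-s$ throughout the ball or $V_j<f+s$ throughout the ball.

Take a finite subcover and pass to a subsequence. We obtain open sets $G^\pm\subset\{t>0\}$ covering $\overline\Theta$ such that, for all $j$,
$$V_j>f-s\ \text{ in }G^+,\qquad V_j<f+s\ \text{ in }G^-.$$
Each $V_j$ is a supersolution in $G^-$ and a solution in $G=G^+\cap G^-$. By (P3), a further subsequence converges locally uniformly in $\Theta\cup G$ to a solution $V$.

*Step 2: gluing.* Choose an open set $U$ with $\overline\Theta\setminus G^+\subset U\Subset G^-$. Then $K=\partial U\cap\overline\Theta$ is a compact subset of $G$. For $\gamma>0$ put
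$$Z_j=V_j+\gamma t\ \text{ in }\Theta\cap U,\qquad Z_j=V+\gamma t\ \text{ in }\Theta\setminus U.$$
This is a supersolution in $\Theta\setminus K$. Also $Z_j\ge a_j$, because $\Theta\setminus U\subset G^+$.

Take $w$ from Lemma 3.2, equal to $V+\gamma t$ outside a compact set $K'$ with $K\subset K'\subset G$. Choose $\delta>0$ with $w+2\delta<V+\gamma t$ on $K$, and an open set $G'$ with $K'\subset G'\Subset G$. For large $j$ we have $|V_j-V|<\delta$ on $G'$. Define
$$W_j=\min\{Z_j,w+\delta\}\ \text{ in }\Theta\cap G',\qquad W_j=Z_j\ \text{ in }\Theta\setminus G'.$$
Then $W_j=w+\delta$ near $K$, and $W_j=Z_j$ off $K'$. So $W_j$ is a supersolution in all of $\Theta$.

Since $w\ge V\ge f-s$ in $G$, we have $W_j\ge a_j$. Hence $W_j+s$ is in the upper class of $f$, and $\overline Hf\le Z_j+s$. Letting $j\to\infty$ and then $\gamma\to0$ gives $\overline Hf\le V+s$.

The properties of $V_j$ used in Step 2 are symmetric under a change of sign, so also $\underline Hf\ge V-s$. Thus $0\le\overline Hf-\underline Hf\le2s$ for every $s>0$. ∎

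## 4. Proof of Theorem 1

Let $\mathcal Z(M,r)$ be the set of subsolutions $u$ in $\mathbb B_r$ with $0\le u\le M$ that vanish near each point of $\mathbb B_r\setminus\Theta$.

**Lemma 4.1.** *(i) Suppose that for all $M,r,\varepsilon>0$ there is a neighbourhood of $0$ on which every $u\in\mathcal Z(M,r)$ is at most $\varepsilon$. Then $0$ is regular.*

*(ii) If $0$ is regular and $M,r>0$, there is a solution $u\le M$ in $\Theta$ such that $u\le0$ outside $\mathbb B_r$ and $u(\xi)\to M$ as $\xi\to0$.*

*Proof.* (i) Choose $r$ so that $f<f(0)+\varepsilon$ on $\partial\Theta\cap\mathbb B_r$. If $w$ is in the lower class of $f$, then $(w-f(0)-\varepsilon)_+$, extended by zero, lies in $\mathcal Z(1+\operatorname{osc}f,r)$. Hence $\limsup_{\xi\to0}\underline Hf\le f(0)$. Apply this to $-f$ as well, and use Theorem 3.

(ii) This is the construction of [BBGP] and [K]. The function $\psi=A|x|^{q'}+c_0A^{q-1}t^2/(2\operatorname{diam}\Theta)$ is a subsolution in $\Theta$, so $\underline H\psi\ge\psi$. Take $u=M-\underline H\psi$ with $A$ large. ∎

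**(c)⇒(a).** We may assume that $R_k\to0$, and it suffices to consider $r<r_0$. Let $u\in\mathcal Z(M,r)$. For large $k$ we have $v-m_k\ge M$ outside $\mathbb B_{r/2}$. Also $v-m_k\ge0$ for $t<s_k$. By (P1),
$$u\le v-m_k\quad\text{in }\Theta\cap\mathbb B_r\cap\{t<s_k\}.$$
Hence $u\le\varepsilon_k$ on the whole disc $\overline B_{R_k}\times\{t_k\}$. By (5),
$$u\le\varepsilon_k+M(|x|/R_k)^{q'}+2c_0M^{q-1}|t_k|/R_k^q\qquad\text{in }B_{R_k}\times(t_k,-t_k).$$
Fix $k$ large, independently of $u$, and apply Lemma 4.1(i).

**(b)⇒(c).** Choose $r_0$ with $|v-\phi(\rho)|\le1$ in $\Theta^-\cap\mathbb B_{r_0}$. Let $R_k\to0$ be continuity points of $\phi$, and put $t_k=-R_k^l$. Choose $s_k\in(t_k,0)$ with $\phi(|s_k|^{1/l})\ge\phi(R_k)-1/k$.

Where $\phi(\rho)\ge\phi(R_k)+1$, we have $v\ge\phi(R_k)$. The set of remaining points shrinks to $0$ as $k\to\infty$, so $v=\phi(\rho)+o(1)$ uniformly on it. Thus $v\ge\phi(R_k)-o(1)$ for $t<s_k$, and $v(x,t_k)\le\phi(R_k)+o(1)$ for $|x|\le R_k$. Finally, $R_k^q/|t_k|\to\infty$ because $l>q$.

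**(a)⇒(b).** Put $e(t)=p(1-q/l)^{-1}|t|^{1-q/l}$. For $0\le\alpha\le1$, the function
$$\alpha\log\rho+e(t)=\max\Big\{\alpha\log|x|+e(t),\ \tfrac\alpha l\log|t|+e(t)\Big\}$$
is a subsolution in $\{t<0\}$. Indeed, the second entry is a decreasing function of $t$. Where $|x|\ge|t|^{1/l}$, the first entry satisfies
$$e'(t)=-p|t|^{-q/l}\le\alpha^{q-1}(n-p)|x|^{-q}=F[\alpha\log|x|].$$

Let $a_k=\sum_{i=1}^k1/i$, with $a_0=0$. We shall choose $\sigma_0=0$ and $\sigma_{k+1}\ge2\sigma_k+1$. Define $h(s)=s$ for $s\ge0$ and $h(-\sigma_k)=-a_k$, with linear interpolation. Then $h$ is convex, with slopes in $(0,1]$.

The function $h_k=\max\{h,-a_k\}$ depends only on $\sigma_0,\dots,\sigma_k$. It is a finite maximum of affine functions with slopes in $[0,1]$. So $\psi_k=h_k(\log\rho)+e(t)$ is continuous on $\mathbb R^{n+1}$ and is a subsolution in $\{t<0\}$. By (P1), $v_k=\overline H\psi_k$ satisfies $v_k\ge\psi_k\ge h(\log\rho)$ in $\Theta^-$.

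By regularity, we can choose $\sigma_{k+1}$ so large that
$$v_k\le-a_k+\tfrac1{k+1}\quad\text{where }\log\rho\le-\sigma_{k+1}.$$
The $v_k$ decrease, and by (P3) their limit $v$ is a solution in $\Theta^-$. Where $-\sigma_{k+2}\le\log\rho\le-\sigma_{k+1}$,
$$0\le v-h(\log\rho)\le a_{k+2}-a_k+\tfrac1{k+1}\le\tfrac3{k+1}.$$
Take $\phi=h\circ\log$. ∎

## 5. The Petrovskiĭ test and finite profiles

### Proof of Theorem 4

Put $\tau_k=2^{-k}$, $I_k=[-\tau_k,-\tau_{k+1}]$, $r_k=R(\tau_k)$ and $\delta_k=(\tau_k/r_k^q)^{1/(2-q)}$. Since $R$ is monotone, the integral diverges exactly when $\sum\delta_k=\infty$.

*A supersolution.* Fix a nonzero $\chi\in C_c^\infty(-1,-\frac12)$ with $0\le\chi\le1$. Define $\Lambda$ by $\int(\Lambda\chi^{q-1}-|\chi'|)=1$, and put $c_*=(c_0/\Lambda)^{1/(2-q)}$. Given numbers $0<h_k\le c_*\delta_k$, let $b(-1)=0$ and define, for $t\in I_k$,
$$b'(t)=\frac{h_k}{\tau_k}\big(|\chi'|-\Lambda\chi^{q-1}\big)\Big(\frac t{\tau_k}\Big),\qquad v=b(t)-h_k\,\chi\Big(\frac t{\tau_k}\Big)\Big(\frac{|x|}{r_k}\Big)^{q'}.$$
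At points of $P_R$ where $Dv\ne0$,
$$v_t\ge-\Lambda h_k\tau_k^{-1}\chi^{q-1}\ge-c_0h_k^{q-1}r_k^{-q}\chi^{q-1}=F[v].$$
Where $\chi=0$ we have $v_t=0$. Where $\chi>0$ and $x=0$, condition (4) holds. So $v$ is a supersolution. With $H_k=\sum_{i<k}h_i$ and a constant $C_0=C_0(\chi,q)$,
$$v=-H_k\ \text{ for $t$ near }-\tau_k,\qquad|v+H_k|\le C_0h_k\ \text{ for }t\in I_k.\tag{6}$$

*Divergence.* If $\sum\delta_k=\infty$, choose $h_k\to0$ with $\sum h_k=\infty$. By (6), $v\ge-H_k-o(1)$ up to a time slightly after $-\tau_k$. So Theorem 1(c) holds with $t_k=-\tau_k$ and $R_k=1$.

*Convergence.* Let $a=q/(2-q)$ and $g(r)=(1-r^{q'})^{-a}$. In (3) we get $\Phi=(aq')^{q-1}r(1-r^{q'})^{1-a}$, so $F[g]\le Cg$. Hence, for a large constant $A$ and all $\varrho>0$,
$$A\,(t/\varrho^q)^{1/(2-q)}g(|x|/\varrho)\tag{7}$$
is a supersolution in $B_\varrho\times(0,\infty)$ with infinite lateral values.

Let $\theta=(3/4)^{1/q}$ and $\varrho_k=\min_{0\le i\le k}\theta^{k-i}r_{i+1}$. Then $\varrho_{k+1}\le\theta\varrho_k$, and $B_{\varrho_k}\times I_k\subset P_R$ for $k\ge1$. If $\sum\delta_k<\infty$, the numbers
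$$\delta_k^*=(\tau_k/\varrho_k^q)^{1/(2-q)}\le C\sum_{i\le k}(2/3)^{(k-i)/(2-q)}\delta_{i+1}$$
are also summable.

For a solution $u$ in $P_R$ put $M_k=\sup_{B_{\varrho_k}}u(\cdot,-\tau_k)$. Use translates of (7), with $\varrho=(1-\theta)\varrho_k$, centred at the points of $B_{\varrho_{k+1}}$. Comparison gives $M_{k+1}\le M_k+C\delta_k^*$, with $C$ independent of $u$.

Choose $k_0\ge1$ with $C\sum_{k\ge k_0}\delta_k^*\le\frac12$. If $0$ were regular, the function of Lemma 4.1(ii) with $M=1$ and $r=\tau_{k_0}$ would satisfy $u(0,-\tau_k)\le\frac12$ for all $k\ge k_0$. This contradicts $u\to1$. ∎

### Proof of Theorem 2 for $q<2$

Choose $\vartheta\in[\frac23,1)$ with $(1-\vartheta)^{-1}\ge2C_0$. Put
$$\omega_k=\omega\big(2(3/4)^{k/q}\big),\quad e_k=\frac2{c_*}(\omega_k-\omega_{k+1}),\quad\delta_0=1+e_0,\quad\delta_{k+1}=\vartheta\delta_k+e_{k+1}.$$
The tails $T_k=\sum_{i\ge k}\delta_i$ are finite, and satisfy $T_k\ge2C_0\delta_k$ and $T_k\ge2\omega_k/c_*$.

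Define $r_k^q=\tau_k\delta_k^{q-2}$. Then $r_0\le1$ and $r_{k+1}^q\le\frac34r_k^q$. Let $R$ interpolate $R(\tau_k)=r_k$ linearly. By Theorem 4, $0$ is irregular for $P_R$.

Take $h_k=c_*\delta_k$ and $w=v+\sum_ih_i$. By (6), $w\to0$ at the origin. For $\xi=(x,t)\in P_R$ with $t\in I_k$,
$$w(\xi)\ge c_*(T_k-C_0\delta_k)\ge\omega_k\ge\omega(|\xi|).\qquad∎$$

### Proof of Theorem 2 for $q>2$

By (3), there is $c_1>0$ such that $U=c_1(|x|^q/(-t))^{1/(q-2)}$ is a solution for $t<0$. It equals $c_1$ on the lateral boundary of $P=\{|x|^q<-t\}$. Both $U$ and $P$ are invariant under $(x,t)\mapsto(\lambda x,\lambda^qt)$.

**Claim.** *For each $\eta>0$ there is $\varepsilon(\eta)\in(0,1)$ with the following property. Let $u\le c_1$ be a solution in $P\cap\{-1<t<-\frac14\}$, and let $b\ge0$. If $\limsup u\le U+b$ at all points $(x,-1)$ with $\varepsilon(\eta)<|x|<1$, then $u\le U+b+\eta$ at time $-\frac12$.*

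To prove this, let $U_\delta$ be $U$ with $|x|$ replaced by $(|x|-\delta)_+$. It is a supersolution by (3). Fix $\delta>0$ with $U\le U_\delta+\eta/2$ on $\overline P\cap\{-1\le t\le-\frac14\}$.

Put $m=\frac{q-1}{q-2}$, $g(r)=(1-r^{q'})_+^m$, $\sigma=q+d(q-2)$ and $c_2=\kappa(mq')^{q-1}$. Formula (3) gives $F[g]=-c_2(d\,g+rg')$. Hence the Barenblatt function (see [PV])
$$\mathcal B=\mu L^{-d}g(|x|/L),\qquad L(t)^\sigma=(2\varepsilon)^\sigma+\sigma c_2\mu^{q-2}(t+1),$$
is a supersolution for $t>-1$. Take $\mu=c_1(2\varepsilon)^d/g(\frac12)$, so that $\mathcal B(x,-1)\ge c_1$ for $|x|\le\varepsilon$.

For small $\varepsilon$ we have $L(0)<\delta$ and $\mathcal B(\cdot,-\frac12)\le C\mu^{q/\sigma}\le\eta/2$. The supports of $U_\delta$ and $\mathcal B$ are then disjoint, so $U_\delta+\mathcal B+b+\eta/2$ is a supersolution. It dominates $u$ by (P1), which proves the Claim.

*The domain.* Let $\eta_k=2^{-k-1}c_1$ for $k\ge1$. Choose $\lambda_0>\lambda_1>\dots\to0$ with $2(2\lambda_{k-1}/c_1)^{q-2}\le\varepsilon(\eta_k)^q$. Then choose $\tau_k>0$ with $\omega(\tau_k^{1/q}+\tau_k)\le\lambda_k$ and $\tau_{k+1}\le2^{-q}\tau_k$. Put
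$$R_k^q=2\tau_k(2\lambda_{k-1}/c_1)^{q-2},\qquad\Theta=\big(P\cap\{t>-\tau_0\}\big)\setminus\bigcup_{k\ge1}\big(\overline B_{R_k}\times\{-\tau_k\}\big).$$

*Irregularity.* Suppose that $0$ is regular, and take $u$ from Lemma 4.1(ii) with $M=c_1$ and $r=\tau_0/2$. Then $u\le U$ for $t<-\tau_1$. Applying the rescaled Claim and (P1) alternately gives
$$u\le U+\eta_1+\dots+\eta_k\quad\text{for }-\tau_k/2\le t<-\tau_{k+1}.$$
Thus $u(0,-\tau_k/2)\le c_1/2$ for all $k$, a contradiction.

*The barrier.* Let $w_0=\lambda_0$ on $D_0=\Theta$. For $k\ge1$ let
$$w_k=\lambda_k+U(x,t-\tau_k)\quad\text{on }D_k=\Theta\cap\{|x|<R_k,\ t>-\tau_k\}.$$
On $\Theta\cap\partial D_k$, which lies in $D_{k-1}$, we have $|x|=R_k$. The choices of $R_k$ and $\tau_k$ give $w_k>2\lambda_{k-1}\ge w_{k-1}$ there.

Hence the locally finite minimum $w(\xi)=\min\{w_k(\xi):\xi\in D_k\}$ is a continuous supersolution. On $D_k$ we have $w_k\ge\lambda_k\ge\omega(|\xi|)$, so $w\ge\omega(|\xi|)$. Finally, $\limsup_{\xi\to0}w\le\lambda_k$ for every $k$. ∎

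## 6. Proof of Theorem 5

The construction adapts the lacunary method of Wolff [W] and of Llorente, Manfredi and Wu [LMW] for $p$-harmonic functions.

### The Cauchy problem

Let $g$ be bounded and uniformly continuous on $\mathbb R^n$. Compare a bounded solution with initial value $g$ with the functions
$$g(x_1)\pm\big(\varepsilon+A|x-x_1|^{q'}+c_0A^{q-1}t\big).$$
Together with (P3), this gives a modulus of continuity on $\mathbb R^n\times[0,\infty)$ depending only on the bound and on the modulus of $g$. The same estimates give existence, as a limit of solutions in large cylinders with data $g$.

If two bounded solutions satisfied $u\le v$ initially but $\sup(u-v-\gamma t)>0$, then limits of their spatial translates would contradict Lemma 3.1. So the solution $S_tg$ is unique and depends monotonically on $g$ (see also [OS]). By compactness, it is stable under locally uniform convergence of uniformly bounded data with a common modulus.

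### A nonlinear mean

From now on, *periodic* means continuous and $\mathbb Z^n$-periodic. For periodic $g$, $\max S_tg$ is nonincreasing and $\min S_tg$ is nondecreasing. Applying (P3) to $S_1[g(N\cdot)]=(S_{N^q}g)(N\cdot)$ shows that the oscillation tends to zero. Thus $S_tg$ converges uniformly to a constant $\mathcal M(g)$.

The functional $\mathcal M$ is monotone and translation invariant. It satisfies $\mathcal M(S_tg)=\mathcal M(g)$ and $\mathcal M(cg+b)=c\mathcal M(g)+b$ for all real $b,c$.

**Lemma 6.1.** *If $n\ge2$ and $p\ne q$, then $\mathcal M$ is not additive.*

*Proof.* Suppose it is. Averages of translates of $g$ converge uniformly to its integral over the unit cell. So $\mathcal M(g)=\int g$, and hence $\int S_tg=\int g$.

Let $g$ be radial on $[-\frac12,\frac12]^n$, with radial derivative $-\big((r-\frac14)(\frac13-r)\big)_+^\beta$ and $\beta$ large. Then $F[g]$ is continuous. Comparison in the approximating cylinders gives $|S_tg-g|\le Ct$.

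Suppose that $Dg(x_1)\ne0$, or that $g$ is constant near $x_1$. Then
$$g\pm|x-x_1|^\beta+(F[g](x_1)\pm\varepsilon)t$$
are a supersolution and a subsolution in a small ball about $x_1$. For small $t$ they enclose $S_tg$ on the boundary of that ball, and hence inside it. So $(S_tg-g)/t\to F[g]$ boundedly almost everywhere, and $\int F[g]=0$.

But (3) gives
$$\int F[g]=|\mathbb S^{n-1}|\,\kappa\,(d-n)\int\Phi(r)\,r^{n-2}\,dr\ne0,$$
because $d-n=(n-1)(q-p)/(p-1)\neq0$. ∎

**Lemma 6.2.** *Let $G,g$ be positive and periodic, with $\mathcal M(g)<\theta$. Then $\mathcal M(G\,g(N\cdot))\le\theta\mathcal M(G)$ for all large integers $N$.*

*Proof.* Since $S_T(cg)=cS_{c^{q-2}T}\,g$, we can choose $T$ with $S_T(cg)<\theta c$ for all $c\in[\min G,\max G]$. It suffices to show that $S_{T/N^q}[G\,g(N\cdot)]\le\theta G$ for large $N$.

If this fails at points $x_N$ along a subsequence, then rescaling gives
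$$S_T\big[G(x_N+\cdot/N)\,g(Nx_N+\cdot)\big](0)>\theta G(x_N).$$
Along a further subsequence, $G(x_N)\to c$ and $Nx_N\to y$ modulo $\mathbb Z^n$. Stability gives $S_T(cg)(y)\ge\theta c$, a contradiction. ∎

### Three small sets that cover $\mathbb R^n$

By Lemma 6.1 there are periodic $f_1,f_2,f_3$ with $\sum f_i=0$ and $\sum\mathcal M(f_i)\ne0$. After changing signs and adding constants, each $\mathcal M(f_i)$ is negative and $\sum f_i$ is a positive constant. For small $\varepsilon$, the positive functions $g_i=1+\varepsilon f_i$ satisfy $g_1g_2g_3\ge1$ and $\mathcal M(g_i)<1$.

Iterate Lemma 6.2, using the same $N$ for all three indices, and then dilate. For each $k\ge1$ we obtain positive periodic functions $G_{i,k}$ with
$$G_{1,k}G_{2,k}G_{3,k}\ge1,\qquad S_tG_{i,k}\le2^{-k}\quad\text{for }t\ge8^{-k}.$$
By scaling, for each fixed $a>0$ and all large $k$,
$$S_t(aG_{i,k})\le a2^{-k}\qquad\text{for }t\ge4^{-k-1}.\tag{8}$$
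Put $t_k=-4^{-k}$ and $A_{i,k}=\{G_{i,k}\ge\frac12\}$. For each $k$, these three closed sets cover $\mathbb R^n$.

### Proof of (ii)

Take $k_0\ge3$ such that (8) holds for $a=2$ and $k\ge k_0$. Let
$$\Theta_i=\big(B_1\times(-1,0)\big)\setminus\bigcup_{k\ge k_0}\big(A_{i,k}\times\{t_k\}\big).$$
Suppose that $0$ is regular for $\Theta_i$, and take $u$ from Lemma 4.1(ii) with $M=1$ and $r=\frac12$. Then $u\le0$ for $t<t_{k_0}$. By induction, (P1) and (8) give
$$u\le\sum_{k_0\le j<k}2^{1-j}+S_{t-t_k}(2G_{i,k})\qquad\text{for }t_k<t<t_{k+1}.$$
So $u(0,t_k/2)\le\frac12$, a contradiction. Thus $0$ is irregular for each $\Theta_i$.

The set $\Theta_1\cap\Theta_2\cap\Theta_3$ misses every hyperplane $t=t_k$ with $k\ge k_0$. Hence $0$ is regular for it, by Theorem 1(c) with $v=0$. One of the pairs $(\Theta_1,\Theta_2)$ and $(\Theta_1\cap\Theta_2,\Theta_3)$ therefore proves (ii).

### Proof of (i)

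Choose a continuous nondecreasing $R$ with $R(0+)=0$ and $R(2^{1-j})>R_j$ for all $j\ge1$. Choose $\delta_k>0$ so that the closed $\delta_k$-neighbourhood of $\{G_{1,k}\ge1\}$ lies in $A_{1,k}$. Then choose $0<\sigma_k<4^{-k-1}$ with $\sigma_k/\delta_k^q\to0$. Put
$$\Theta=P_R\setminus\bigcup_{k\ge1}\Big(\big(A_{1,k}\times\{t_k-\sigma_k\}\big)\cup\big(A_{2,k}\times\{t_k+\sigma_k\}\big)\Big).$$

*The series converges.* For $j\ge3$, the set $K_j$ lies in a single removed slice $A_{i,k}\times\{t^*\}$, and each $k$ occurs for two values of $j$. Consider the function equal to $0$ for $t\le t^*-\sigma$, and to $S_{t-t^*+\sigma}(3aG_{i,k})$ afterwards. It is a supersolution, since a test function touching from below at the jump has $D\varphi=0$ and $\varphi_t\ge0$. For small $\sigma>0$ it is at least $a$ on $K_j$. By (8), $\hat u_j^a(0)\le3a2^{-k}$ for large $j$.

*The origin is regular.* Let $u\in\mathcal Z(M,r)$. For large $k$, its extension by zero is a subsolution in $\mathbb R^n\times(2t_k,0)$ with bounded support. At time $t_k+\sigma_k$ there are three cases:

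* Where $G_{1,k}\ge1$, (5) gives $u\le\varepsilon_k:=2c_0M^{q-1}\sigma_k/\delta_k^q$.
* Where $G_{2,k}\ge1$, we have $u=0$.
* Everywhere else, $G_{3,k}\ge1$.

So $u\le\varepsilon_k+MG_{3,k}$ at that time. By (P1) and (8), $u\le\varepsilon_k+M2^{-k}$ for $t>t_k/2$. Lemma 4.1(i) gives regularity. ∎

## 7. Proof of Theorem 6

Let $\Theta=\Omega\times(-1,1)$. Regularity for the $p$-Laplacian is equivalent to the existence of an elliptic barrier, and to the Wiener condition
$$\int_0^1\big(r^{p-n}\operatorname{cap}_p(\overline B_r\setminus\Omega,B_{2r})\big)^{1/(p-1)}\,\frac{dr}r=\infty;$$
see [HKM], [MZ].

### Parabolic regularity implies elliptic regularity

By [JLM], $p$-subharmonic functions are viscosity subsolutions of the $p$-Laplace equation. Hence they are stationary subsolutions of (1).

Take $u$ from Lemma 4.1(ii) with $M=\operatorname{diam}\Omega$ and $r<1$. By (P1), every member of the elliptic lower class of $|x|$ is at most $M-u+r$. So the elliptic lower Perron solution $h$ satisfies $|x|\le h\le M-u+r$. As $r$ is arbitrary, $h$ is an elliptic barrier at $0$.

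### The converse for $p>n$ or $q\le p$

We construct a function $z$ with $z\to0$ at $0$, bounded away from zero outside each neighbourhood of $0$. It will satisfy $F[z]\le-c<0$ in the viscosity sense, with no admissible test function of zero gradient touching from below. Then
$$Az+\tfrac12cA^{q-1}t^2$$
is a supersolution in $\Theta$. For large $A$ it dominates every member of $\mathcal Z(M,r)$, and Lemma 4.1(i) gives regularity.

If $p>n$, take $z=|x|^\alpha$ with $0<\alpha<\frac{p-n}{p-1}$ and use (3).

Let $q\le p\le n$. Following [KL], solve $-\Delta_ph=1$ with $h-|x|\in W_0^{1,p}(\Omega)$. Then $h$ is bounded and continuous, and $h\ge|x|$. The Wiener condition gives $h\to0$ at $0$ [MZ, Chapter 4]. Put $z=1-e^{-h}$.

If $\varphi$ touches $h$ from below with $D\varphi\ne0$, weak comparison gives $\Delta_p\varphi\le-1$ at the contact point. Since $q\le p$,
$$F[1-e^{-\varphi}]\le-e^{-(q-1)\varphi}\big(|D\varphi|^{q-p}+(p-1)|D\varphi|^q\big)\le-c.$$
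Comparison with the radial solution of $-\Delta_ph=1$ gives $\min_{\partial B_r(x_1)}h\le h(x_1)-c'r^{p/(p-1)}$. Since $p/(p-1)\le q'$, condition (4) holds for $z$ at every point.

### Failure for $p\le n$ and $q>p$

Define
$$W(r)=\int_r^1\Big(\frac{1-s^d}{\kappa d\,s^{d-1}}\Big)^{1/(q-1)}ds\quad(0<r\le1),\qquad W(r)=0\quad(r\ge1).$$
The function $W_\ell=\ell^{q'}W(|x|/\ell)$ is $C^1$ off the origin. By (3), $F[W_\ell]=1$ for $0<|x|<\ell$.

For $r\le\frac12$, $W(r)$ is comparable to $I(r)=\int_r^1s^{-(n-1)/(p-1)}ds$, which is unbounded because $p\le n$. So for small $\ell$ there is $a=a(\ell)<\ell/2$ with $W_\ell=1$ on $\partial B_a$. Moreover,
$$\operatorname{cap}_p(\overline B_a,B_\ell)=|\mathbb S^{n-1}|\,\ell^{n-p}I(a/\ell)^{1-p}\ge c\,\ell^{\,n-\nu},\qquad\nu=\frac{q-p}{q-1}>0.\tag{9}$$

Start with a cube $Q_1=[-r_1,r_1]^n\subset B_1$. Given $Q_k=[-r_k,r_k]^n$, divide it into $J_k^n$ subcubes of side $2\ell_k$. Here $J_k\ge3$ is odd, and so large that $a_k=a(\ell_k)$ is defined and $\ell_k^\nu\le r_k^p$. Let $E_k$ be the union of the closed balls of radius $a_k$ about the centres of the noncentral subcubes. Choose $Q_{k+1}\subset B_{a_k}$, and put
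$$\Omega=B_1\setminus\Big(\{0\}\cup\bigcup_kE_k\Big).$$

*The origin is elliptically regular.* Let $\varphi\in C_c^\infty(B_{4\sqrt n\,r_k})$ equal $1$ on $E_k$. On each noncentral subcube $Q$, Maz'ya's inequality [M, §14.1.2] gives
$$\operatorname{cap}_p(\overline B_{a_k},B_{\ell_k})\int_Q|1-\varphi|^p\le C\ell_k^n\int_Q|D\varphi|^p.$$
Sum over these subcubes, and use (9) and Friedrichs' inequality:
$$r_k^n\le C\sum_Q\int_Q\big(|1-\varphi|^p+|\varphi|^p\big)\le C(\ell_k^\nu+r_k^p)\int|D\varphi|^p.$$
Thus $\operatorname{cap}_p(\overline B_r\setminus\Omega,B_{2r})\ge cr^{n-p}$ for $\sqrt n\,r_k<r<2\sqrt n\,r_k$, with $c$ independent of $k$. The Wiener integral diverges.

*The origin is parabolically irregular.* Otherwise take $u$ from Lemma 4.1(ii) with $M=1$ and $r=\frac14$. Let $Z_k$ be the sum of $W_{\ell_k}$ and the translates of $W_{\ell_i}$ to the centres of the balls of $E_i$, for $i\le k$. The summands are positive on disjoint balls, so $Z_k+t+\frac12$ is a supersolution in $(\Omega\setminus\overline B_{a_k})\times(-\frac12,\frac12)$.

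This function is nonnegative, and at least $1$ on all the small boundary spheres. So it dominates $u$ by (P1). At a corner $x_k$ of $Q_k$ we have $Z_k(x_k)=0$, and hence $u(x_k,0)\le\frac12$. Since $x_k\to0$, this contradicts $u\to1$. ∎
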